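\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\begin{titlepage}
\begin{center}
\hfill Claude. Autonomous unpublished manuscript

\vspace{2.5cm}
{\large\bf A note on electroweak corrections to Higgs decays\\ into $Z$ boson and $J/\Psi\,(\Upsilon)$}
\vspace*{1cm}
\end{center}

\begin{abstract}
\noindent
The rates of $h\to ZV$, with $V$ a narrow vector charmonium or bottomonium, are calculated at next-to-leading order in the electroweak theory. Existing predictions keep only one class of electroweak loops, $h\to Z\gamma^*\to ZV$. We derive the complete one-loop correction to the dominant longitudinal amplitude, including the box diagrams and their exact top-mass dependence, and sum the leading QED logarithms of $m_Z/m_V$. When the result is normalized to $\Gamma(V\to e^+e^-)$, the vacuum polarization of the resonating quark drops out. For the $J/\Psi$, the logarithms and the new short-distance terms each change this amplitude by about $4\%$, with opposite signs. For the $\Upsilon(1S)$, the corrections lower the longitudinal rate by $3\%$. We find branching ratios of $2.30\times10^{-6}$, $0.99\times10^{-6}$ and $1.51\times10^{-5}$ for $J/\Psi$, $\Psi(2S)$ and $\Upsilon(1S)$, with an estimated higher-order uncertainty of about $1\%$.
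\end{abstract}
\end{titlepage}

Exclusive decays of the Higgs boson into a gauge boson and a meson test its couplings with little hadronic input. The modes $h\to ZV$, with $V=J/\Psi$, $\Psi(2S)$ or $\Upsilon(nS)$, depend on both the $hZZ$ and the $hZ\gamma$ interactions, and they end in four charged leptons. To use them as probes, one needs standard model (SM) rates of known accuracy.

The tree-level transition $h\to ZZ^*\to ZV$ was evaluated in Refs.~\cite{Isidori}, and Gao \cite{Gao} showed that $h\to Z\gamma^*\to ZV$ competes with it for charmonia (see also Ref.~\cite{BDL}). Alte, K\"onig and Neubert \cite{AKN} found that the two interfere destructively, and treated the small Yukawa-induced (``direct'') amplitude in QCD factorization. Sun and Wang \cite{SW} computed the one-loop QCD corrections in nonrelativistic QCD. A recent survey \cite{survey} accordingly quotes $(2.3\text{--}3.4)\times10^{-6}$ for ${\cal B}(h\to ZJ/\Psi)$ and $1.5\times10^{-6}$ for ${\cal B}(h\to Z\Psi(2S))$.

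In all these works the $hZ\gamma$ vertex is the only electroweak loop. For transverse mesons it is singled out by the photon pole. Most of the mesons are longitudinal, however, and for them it is just one of many corrections of order $\alpha$. In this note we calculate all the others. One-loop corrections are known for decays into open fermion pairs \cite{open}, but to our knowledge they have not been obtained for $h\to ZV$. The result is given in Eqs.~(\ref{Fpar})--(\ref{deltaq}).

We write the covariant derivative as $D=\partial-ieQA-ig_Z zZ$, with $g_Z=g/c_W$ and $z=T_3-Qs_W^2$. The vector coupling of a fermion is $v_f=(z_L^f+z_R^f)/2$, and $v=(\sqrt2G_F)^{-1/2}$. Let $k$ and $p$ be the momenta of $Z$ and $V$, and let
\begin{equation}
r_i=\frac{m_i^2}{m_h^2},\qquad \Delta=m_h^2-m_Z^2,\qquad N=\frac1{16\pi^2},\qquad \bar u=1-u .
\end{equation}
In the normalization of Ref.~\cite{AKN}, the rate is
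\begin{equation}\label{rate}
\Gamma=\frac{m_h^3}{4\pi v^4}\lambda^{1/2}(1,r_Z,r_V)
\left[(1-r_Z-r_V)^2|F_\parallel|^2+8r_Zr_V|F_\perp|^2\right],
\end{equation}
where $\lambda$ is the K\"all\'en function. Tree-level $Z^*$ exchange gives $F_\parallel=F_\perp=f_Vv_q/(1-m_V^2/m_Z^2)$, with $\langle0|\bar q\gamma^\mu q|V\rangle=f_Vm_V\epsilon_V^\mu$ and $q=c,b$.

We count $r_V$ as a quantity of order $\alpha$. The photon pole makes $F_\perp/f_V$ of order $\alpha/r_V\sim1$, so the whole transverse rate is already of next-to-leading order. At this order we therefore need only the one-loop $F_\parallel$, and we may set $p^2=0$ in its short-distance part. The quark and antiquark are then massless, with momenta $xp$ and $\bar xp$, and their current is proportional to $p^\mu$. Gluon and photon exchange between them belongs to $f_V$. We neglect quark mixing, treat the $Z$ as stable, and keep the real parts of the loops, since only these interfere with the tree amplitude.

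The calculation is short in the background-field Feynman gauge \cite{BFM}. The Higgs doublet is $(\phi^+,(\Phi+H+i\chi)/\sqrt2)$, with background $\Phi=v+h$, and tadpoles are cancelled. We call the quantum $Z$ field $Z'$. A vector field with its ghosts acts as $d-2$ scalars plus a spin coupling with gyromagnetic ratio 2. The background shifts the squared masses by $h/v$ times
\begin{equation}\label{mass}
\begin{gathered}
2m_W^2\ \ (W),\qquad 2m_Z^2\ \ (Z'),\qquad 3m_h^2\ \ (H),\\
\mu_\phi^2\equiv2m_W^2+m_h^2\ \ (\phi),\qquad 2m_Z^2+m_h^2\ \ (\chi).
\end{gathered}
\end{equation}
Vectors and scalars mix only through
\begin{equation}\label{mix}
{\cal L}_{\rm mix}=\left(ig\,\phi^-W^+_\mu D^\mu\Phi+{\rm h.c.}\right)
-g_ZZ'_\mu\,{\rm Im}\left[(H+i\chi)(D^\mu\Phi)^*\right].
\end{equation}
We use $\overline{\rm MS}$ subtraction at the scale $m_Z$. The loop integrals are
\begin{equation}
\begin{gathered}
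D_{ij}=um_i^2+\bar um_j^2-u\bar us,\qquad L_{ij}=\ln\frac{m_Z^2}{D_{ij}},\qquad B_{ij}(s)=\int_0^1du\,L_{ij},\\
S_{ij}(s)=2\int_0^1du\,D_{ij}(1+L_{ij})-\sum_{m=m_i,m_j}m^2\Big(1+\ln\frac{m_Z^2}{m^2}\Big),\\
\langle n\rangle_{ijl}=\int_{a_0,a_1,a_2\ge0}\frac{d^3a\;\delta(1-a_0-a_1-a_2)\;n}
{a_0m_i^2+a_1m_j^2+a_2m_l^2-a_0a_2m_h^2-a_1a_2m_Z^2}.
\end{gathered}
\end{equation}
In a triangle, line 0 joins $h$ to the virtual boson and line 2 joins $h$ to the real $Z$. The corrections fall into three groups: those to $Z^*$ exchange, those involving a virtual photon, and those in which the quark line is part of the loop.

\medskip
We begin with $Z^*$ exchange. Contracted with $p^\mu$, the virtual $Z$ is a pure gauge, $Z^*_\mu=\partial_\mu\pi/m_Z$. It can be removed from all covariant derivatives by $\Phi\to\Phi e^{i\pi/v}$. The field $\pi$ then appears only in Eq.~(\ref{mix}), in a vertex $-(\Delta/v)\pi H\chi$, and in the top Yukawa coupling. Bubbles with $h$ and $\pi$ at the same vertex are proportional to $k\cdot\epsilon_Z=0$. The relative correction $\delta_v$ to the $hZZ^*$ vertex is
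\begin{align}\label{dv}
\frac{v^2}{N}\delta_v={}&-4m_W^2\left[B_{WW}(m_h^2)+B_{WW}(0)+\langle a_0\Delta-m_h^2\rangle_{WWW}\right]\nonumber\\
&-2m_Z^2\left[B_{ZZ}(m_h^2)+B_{Zh}(0)-\Delta\langle1-a_0\rangle_{ZhZ}\right]\nonumber\\
&+\langle4m_Z^4-(2m_Z^2+m_h^2)a_0\Delta\rangle_{ZhZ}+3m_h^2\langle2m_Z^2+a_0\Delta\rangle_{hZh}\nonumber\\
&+3m_t^2\left[B_{tt}(m_h^2)+B_{tt}(0)+\langle a_0\Delta+m_Z^2-4m_t^2\rangle_{ttt}\right].
\end{align}
The first two lines come from loops with two mixing vertices. In the charged triangle, emission of the $Z$ from the $W$ or $\phi$ line gives $a_0\Delta+4m_W^2$, and the insertions (\ref{mass}) give $-4m_W^2-m_h^2$. In the second line, the terms $1$ and $-a_0$ come from the $\pi H\chi$ and $ZH\chi$ vertices. The third line collects the mass insertions on $Z'$, $\chi$ and $H$. The last line is the top triangle.

We define self-energies by inverse propagators $s-m^2-\Pi(s)$. The same vertices give
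\begin{align}
\frac{v^2}{N}\Pi_h={}&-\left[8m_W^4+\mu_\phi^4-8m_W^2s\right]B_{WW}-\tfrac92m_h^4B_{hh}-6m_t^2(s-4m_t^2)B_{tt}\nonumber\\
&-\tfrac12\left[8m_Z^4+(2m_Z^2+m_h^2)^2-8m_Z^2s\right]B_{ZZ},\\
\frac{\Pi_Z}{g_Z^2N}={}&(8c_W^4s-2m_W^2)B_{WW}+\left[2c_W^4+(c_W^2-\tfrac12)^2\right]S_{WW}+\tfrac14S_{Zh}-m_Z^2B_{Zh}\nonumber\\
&+\tfrac32m_t^2B_{tt}-4s\sum_fN_f\left[(z_L^f)^2+(z_R^f)^2\right]\int_0^1du\,u\bar uL_{ff},\\
\frac{\Pi_W(0)}{g^2N}={}&(2c_W^2+\tfrac14)S_{WZ}+2s_W^2S_{W\gamma}+\tfrac14S_{Wh}-m_Z^2(1-2s_W^2)^2B_{WZ}\nonumber\\
&-m_W^2(4s_W^2B_{W\gamma}+B_{Wh}+B_{WZ})+\tfrac32m_t^2(B_{tt}+\tfrac12).
\end{align}
Here $N_f$ is the number of colors. We have dropped a constant in $\Pi_h$ and a multiple of $s$ in $\Pi_Z$, neither of which contributes below.

In terms of the Lagrangian $Z$ mass $m_0$ and vacuum value $v_0$, the tree amplitude is proportional to $m_0/v_0^2$. We eliminate these parameters through
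\begin{equation}
m_Z^2=m_0^2+\Pi_Z(m_Z^2),\qquad \frac1{v^2}=\frac1{v_0^2}\left[1-\frac{\Pi_W(0)}{m_W^2}+\delta_G\right].
\end{equation}
The quantity $\delta_G=g^2N[2+(2-1/(2s_W^2))\ln c_W^2]$ is the vertex and box correction to muon decay with pinch terms removed \cite{HHKM}, which is its value in the present gauge \cite{BFM}. Adding the $Z^*$ self-energy and the residues of the external $h$ and $Z$, we obtain the flavor-independent correction
\begin{equation}\label{dU}
\delta_U=\delta_v+\frac{\Pi_h'(m_h^2)}2+\frac12\left[\Pi_Z'(m_Z^2)-\frac{\Pi_Z(m_Z^2)}{m_Z^2}\right]
+\left[\frac{\Pi_W(0)}{m_W^2}-\frac{\Pi_Z(0)}{m_Z^2}-\delta_G\right].
\end{equation}
The ultraviolet poles cancel in this sum.

\medskip
We turn to the virtual photon. Current conservation restricts the $hZ\gamma^*$ vertex, with photon index $\mu$, to
\begin{equation}
\frac{eg_ZN}{v}\left[b_\gamma(k\cdot p\,g^{\mu\nu}-k^\mu p^\nu)+c_\gamma(p^2g^{\mu\nu}-p^\mu p^\nu)\right].
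\end{equation}
Consider a scalar of charges $(Q,z)$ whose squared mass shifts by $\mu^2h/v$. It contributes $-8\mu^2Qz\langle a_0a_2\rangle$ to $b_\gamma$ and $4\mu^2Qz\langle a_0(2a_0-1)\rangle$ to $c_\gamma$. A Dirac fermion counts as $-2$ scalars with $z=v_f$. The spin coupling adds $\mu^2Qz\langle1\rangle$ to $b_\gamma$, multiplied by $16$ for the $W$ and by $-4$ for a fermion. Two mixing vertices add $-8m_W^2\langle1\rangle$ to both coefficients. With $X=4m_W^2c_W^2+\mu_\phi^2(c_W^2-\frac12)$, the totals are
\begin{align}
b_\gamma&=8\langle m_W^2(4c_W^2-1)-Xa_0a_2\rangle_{WWW}+16m_t^2v_t\langle4a_0a_2-1\rangle_{ttt},\\
c_\gamma&=4\langle Xa_0(2a_0-1)-2m_W^2\rangle_{WWW}-32m_t^2v_t\langle a_0(2a_0-1)\rangle_{ttt}.
\end{align}
The longitudinal current is proportional to $p^\mu-p^2k^\mu/(k\cdot p)$, so the photon pole cancels. What remains is a shift of $v_q$ by
\begin{equation}
-Q_q\frac{\alpha}{4\pi}\left(\frac{m_Z^2}{\Delta}b_\gamma+\frac{c_\gamma}2\right).
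\end{equation}
The $b_\gamma$ term is the one studied before, and its sign agrees with Ref.~\cite{AKN}. The $c_\gamma$ term is invisible in $h\to Z\gamma$, but it contributes here at the same order.

The $Z^*$ can also turn into a photon. This is the origin of the running weak mixing angle \cite{running}. We write the induced kinetic terms as $-\frac14\hat e^2K_\gamma F_{\mu\nu}F^{\mu\nu}-\frac12\hat eg_ZK_ZF_{\mu\nu}Z^{\mu\nu}$. Hats on couplings denote $\overline{\rm MS}$ values at $m_Z$ with the top quark decoupled. Then
\begin{align}
K_\gamma/N&=\tfrac43\sum_{f\ne t}N_fQ_f^2\ell_f-7\ell_W-\tfrac23,\\
K_Z/N&=\tfrac43\sum_{f\ne t}N_fQ_fv_f\ell_f-c_W^2(7\ell_W+\tfrac23)-\tfrac16\ell_W,
\end{align}
where $\ell_W=\ln(m_Z^2/m_W^2)$ and $\ell_f=6\int_0^1du\,u\bar uL_{ff}$ at $s=m_V^2$. The chain of photon self-energies replaces $v_q$ by $v_q-Q_q\hat e^2K_Z/(1+\hat e^2K_\gamma)$. This sums the leading logarithms, since $h$ and $Z$ are neutral and the vector current has no other QED renormalization.

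The loop of the quark $q$ is not perturbative at $s=m_V^2$, but it can be eliminated. As in Ref.~\cite{BPSV}, we normalize to the leptonic width, which contains the same chain:
\begin{equation}\label{fhat}
\Gamma_{ee}=\frac{4\pi\hat\alpha^2Q_q^2|\hat f_V|^2}{3m_V}\left(1+\frac{3\alpha}{4\pi}\right),\qquad
\hat f_V\equiv\frac{f_V}{1+\hat e^2K_\gamma}.
\end{equation}
The coupling of $V$ to the $Z^*$ becomes $\hat f_V[v_q+\hat e^2(v_qK_\gamma-Q_qK_Z)]$. Since $v_f/Q_f=1/(4|Q_f|)-s_W^2$, every quark with the same charge as $q$ cancels in this combination. The coupling thus equals $\hat f_V[v_q+Q_q\frac{\hat\alpha}{4\pi}(\Lambda_V+w_q)]$, with
\begin{equation}\label{Lambda}
\begin{gathered}
\Lambda_\Psi=\tfrac16(\ell_e+\ell_\mu+\ell_\tau-\ell_d-\ell_s-\ell_b),\qquad
\Lambda_\Upsilon=\tfrac23(\ell_e+\ell_\mu+\ell_\tau+\ell_u+\ell_c),\\
w_q=\Big(1-\frac1{4|Q_q|}\Big)\Big(7\ell_W+\frac23\Big)+\frac{\ell_W}6 .
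\end{gathered}
\end{equation}
The cancellation does not use the form of $\ell_q$. It holds to all orders in QCD, up to flavor-changing loops connected by at least three gluons. The quarks left in $\Lambda_V$ are far from their own resonances and can be treated perturbatively.

\medskip
It remains to include the loops that contain the quark line. We first take a $b_L$ quark, for which the loop contains $W^-$ or $\phi^-$ and a top quark. We abbreviate $M=m_W$ and $m=m_t$. The boson charges are $z_W=-c_W^2$ and $z_\phi=\frac12-c_W^2$, and their couplings to $\bar tb$ are $(\sqrt2/v)(M\gamma^\mu,\,m)P_L$.

In the $Z^*q\bar q$ vertex at $p^2=0$, the part that respects the $Z$ charge cancels against the quark wave function. Only the $\pi$ insertions on the top line and in Eq.~(\ref{mix}) survive:
\begin{equation}\label{peng}
\delta z_L^{b,\rm vert}=\frac{2N}{v^2}\int_0^1du\,\frac{u(\frac12m^4-M^2m^2)+2\bar uM^2m^2}{um^2+\bar uM^2}.
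\end{equation}
This reproduces the $Z$-penguin function of Inami and Lim \cite{IL}. It vanishes for charm, where the internal quark is massless.

For the boxes, we normalize the longitudinal $Z$ polarization as $\epsilon=k-\eta p$, with $\eta=2m_Z^2/\Delta$. The $k$ part is a pure gauge and is again traded for a phase of $\Phi$. The $p$ part vanishes next to an external spinor. Emission of the $Z$ from the external quarks therefore drops out, and so do the triangles with an $hZW\phi$ vertex. The remaining insertions are listed below. In the table $P=k+p$, the boson momenta are $l$ and $l'$, and $\mu$ is the outgoing index.
\begin{center}
\begin{tabular}{c|c|c}
line & $h$ (times $1/v$) & $Z$ (times $g_Z$)\\\hline
$W\to W$ & $2M^2g^{\mu\nu}$ & $z_W\eta\,[p\cdot(l+l')g^{\mu\nu}+2p^\mu k^\nu-2k^\mu p^\nu]$\\
$\phi\to\phi$ & $-\mu_\phi^2$ & $-z_\phi\eta\,p\cdot(l+l')$\\
$\phi\to W$ & $2MP^\mu$ & $-M\epsilon^\mu$\\
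$W\to\phi$ & $-2MP^\nu$ & $-M\epsilon^\nu$\\
$t\to t$ & $-m$ & $\frac12m\gamma_5-\eta\,\sla{p}\,(z_L^tP_L+z_R^tP_R)$
\end{tabular}
\end{center}

There are four classes of boxes. In class 1, $h$ and then $Z$ attach to the boson line. We assign the Feynman parameter $u$ to the boson between them, $y'$ to the boson before them, and $y$ to the quark. The measure is $du\,dy\,dy'$ on $u+y+y'\le1$. The quark momentum is shifted by $uk+(x-\tau)p$, with $\tau=xy+y'$, and the denominator is
\begin{equation}
D_1=ym^2+\bar yM^2-u(\bar um_Z^2+\tau\Delta).
\end{equation}
In class 2, $h$ attaches to the boson and $Z$ to the quark. The two bosons have parameters $\bar uy$ and $uy'$, and the measure is $u\bar u\,du\,dy\,dy'$ on the unit cube. The quark momenta are shifted by $uk+\zeta p$ and $-\bar uk+\zeta p$, with $\zeta=xuy'-\bar x\bar uy$, and
\begin{equation}
D_2=m^2+(\bar uy+uy')(M^2-m^2)-u\bar u\left[m_Z^2+(xy'+\bar xy)\Delta\right].
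\end{equation}
Classes 3 and 4 follow from classes 2 and 1, respectively, by exchanging the roles of boson and quark. Thus $D_3$ and $D_4$ are $D_2$ and $D_1$ with $m\leftrightarrow M$.

Between the external spinors, $\sla{p}$ vanishes at either end and $\sla{k}\sla{p}\sla{k}\to\Delta\sla{k}$. Two powers of the shifted loop momentum give $-\frac12D_ig^{\alpha\beta}$. Every numerator is therefore a multiple $(2g_Z/v^3)\,n_i$ of the tree structure $\sla{k}$. Summing over $W$ and $\phi$ on each boson line, we find
\begin{align}
n_1={}&m_Z^2u(1-2u)(4M^4z_W+m^2\mu_\phi^2z_\phi)+2M^4\left[um_Z^2+(x-\tau)\Delta\right]\nonumber\\
&-M^2m^2\bar u(m_h^2+m_Z^2),\\
n_2={}&-2m_Z^2u\bar u(4M^4z_L^t+m^2\mu_\phi^2z_R^t)+2M^4m^2-\tfrac12\mu_\phi^2m^4\nonumber\\
&+M^2m^2\left[4m_Z^2z_R^t+2m^2+4D_2+2u\bar um_Z^2+(1-2u)\zeta\Delta\right],\\
n_3={}&-m_Z^2m^2(1-2u)^2(2M^2z_W+m^2z_\phi)\nonumber\\
&+M^2m^2\left[-2m^2+4D_3+2u\bar um_Z^2+\big(ux+\bar u\bar x+(1-2u)\zeta\big)\Delta\right],\\
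n_4={}&-2m_Z^2m^2u(1-2u)(2M^2z_L^t+m^2z_R^t)\nonumber\\
&+\tfrac12m^2(m^2-2M^2)\left[u^2(\bar um_Z^2+\tau\Delta)+(1+3u)D_4-\bar um^2\right].
\end{align}
For example, the coefficient of $M^2m^2$ in $n_1$ receives $u\Delta$ from the sequence $\phi\to W\to\phi$. It receives $-\mu_\phi^2-2M^2$ when only the $Z$ changes the type of boson, and $4M^2-m_Z^2(1-2u)$ when only $h$ does.

Let $J_i(x)$ be the integral of $n_i/D_i^2$. Reversing the order of $h$ and $Z$ in classes 1 and 4 sends $x\to\bar x$. Comparison with the tree amplitude $-(2g_Z/v)z_L\sla{k}$ gives
\begin{equation}\label{box}
\delta z_L^{W}(x)=-\frac N{v^2}\left[J_1(x)+J_1(\bar x)+J_2(x)+J_3(x)+J_4(x)+J_4(\bar x)\right].
\end{equation}
For charm, one sets $m=0$, replaces $z_L^t$ by $z_L^s$, and reverses the sign of $n_1$ because the loop carries a $W^+$. A $Z'$ in the loop contributes only to class 2. For either flavor and either chirality it gives
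\begin{equation}\label{boxZ}
\delta z_{L,R}^{Z}(x)=\frac{16Nm_Z^6}{v^2}\,z_{L,R}^3\int du\,dy\,dy'\,\frac{(u\bar u)^2}{D_2^2}\bigg|_{m=0,\;M=m_Z}.
\end{equation}
These integrals are infrared finite, so the meson amplitude is their average over the normalized leading-twist distribution amplitude $\varphi_V$ \cite{LB}:
\begin{equation}
\delta v_q=\frac12\int_0^1dx\,\varphi_V(x)\left[\delta z_L^{\rm vert}+\delta z_L^W+\delta z_L^Z+\delta z_R^Z\right].
\end{equation}

\medskip
Collecting the three groups, and evaluating $v_q$ with $\hat s_W^2$, we arrive at our main result:
\begin{align}
F_\parallel&=F_0+\hat f_Vv_q\,\delta_q+F_\parallel^{\rm dir},\label{Fpar}\\
F_0&=\frac{\hat f_V}{1-m_V^2/m_Z^2}\left[v_q+Q_q\frac{\hat\alpha}{4\pi}\Lambda_V\right],\\
\delta_q&=\delta_U+\frac{\delta v_q}{v_q}
+\frac{\hat\alpha}{4\pi}\frac{Q_q}{v_q}\left(w_q-\frac{m_Z^2}{\Delta}b_\gamma-\frac{c_\gamma}2\right).\label{deltaq}
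\end{align}
The transverse form factor has the known form \cite{Gao,AKN}, now with $F_0$ as its tree term:
\begin{equation}\label{Fperp}
F_\perp=F_0-\hat f_VQ_q\frac{\hat\alpha}{16\pi}\,b_\gamma\frac{1-r_Z-r_V}{r_V}+F_\perp^{\rm dir}.
\end{equation}
Its pole term is fixed by
\begin{equation}\label{Zgam}
\Gamma(h\to Z\gamma)=\frac{\alpha\,m_h^3m_Z^2(1-r_Z)^3\,b_\gamma^2}{512\pi^4v^4}.
\end{equation}

Besides ultraviolet finiteness and Eq.~(\ref{peng}), we have made four checks.
\begin{enumerate}
\item For a heavy top quark, $\delta_U\to(-6+2+3)Nm_t^2/v^2$. This equals the sum of the known coefficients $-\frac52$ of the $hZZ$ coupling and $+\frac32$ of the $Zf\bar f$ coupling \cite{Kniehl}.
\item For a heavy Higgs boson, $\pi$ becomes a longitudinal $Z$, and Eq.~(\ref{dU}) gives $\delta_U\to0.700\,Nm_h^2/v^2$. The known coefficient for $h\to ZZ$ is $\frac14(19-6\sqrt3\pi+\frac53\pi^2)=0.700$ \cite{MW}.
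\item With the inputs below, Eq.~(\ref{Zgam}) gives $6.365$~keV, the one-loop $G_\mu$-scheme value of Ref.~\cite{SFJ}.
\item To test gauge independence, we recomputed the $WW$ cut in the Higgs channel at $m_h\to2m_W$ and $x=\frac12$, using only physical $W$ polarizations. The non-box part of $\delta z_L$ in our gauge exceeds its unitary-gauge value by $T_3g^2N(\frac32+2m_Z^2/\Delta)$ times the cut of $B_{WW}$. The boxes differ by exactly the opposite amount, for any $m$.
\end{enumerate}

\medskip
For the numerical results we follow Ref.~\cite{SFJ} and take $m_h=125.25$, $m_Z=91.1876$, $m_W=80.377$ and $m_t=172.69$~GeV, with $v=246.22$~GeV. We use $\hat s_W^2=0.23122$ and $\hat\alpha^{-1}=127.951$, and in $\ell_f$ we use $m_c=1.27$ and $m_b=4.18$~GeV \cite{PDG}. Inside the loops we set $c_W=m_W/m_Z$. The integrals were evaluated in closed form or by low-order quadrature, with logarithmic singularities integrated analytically. A convenient unit is $\kappa=Nm_Z^2/v^2=8.686\times10^{-4}$.

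The four terms of Eq.~(\ref{dU}) are $(-39.21+20.52+21.18+2.15)\kappa=4.64\kappa$. The photon coefficients are $b_\gamma=9.71$, $c_\gamma=-6.21$, $w_c=1.56$ and $w_b=0.65$. For charm, $\delta z_L^W=4.05\kappa$ at $x=\frac12$ and $3.63\kappa$ at $x=\frac15$. At the same two points, $\delta z^Z/z^3=-10.7\kappa$ and $-9.7\kappa$. We interpolate linearly in $(2x-1)^2$ and take its average to be $0.1\pm0.1$. This range covers both the static and the asymptotic $\varphi_V$, and it moves $F_\parallel$ by only $0.05\%$.

For bottom, Eq.~(\ref{peng}) gives $5.28\kappa$, and at $x=\frac12$
\begin{equation}
(2J_1,\,J_2,\,J_3,\,2J_4)=(-1.91,\,1.30,\,0.01,\,0.28)\,m_Z^2 .
\end{equation}
The sum amounts to less than $0.1\%$ of $F_\parallel$, so we use this value for all $x$. We obtain $\delta v_c=1.76\kappa$ and $\delta v_b=3.20\kappa$. The three terms of Eq.~(\ref{deltaq}) are then
\begin{equation}
\begin{aligned}
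\delta_c&=(0.40+1.59-2.72)\%\simeq-0.7\%,\\
\delta_b&=(0.40-1.61-0.86)\%\simeq-2.1\% .
\end{aligned}
\end{equation}
The $b_\gamma$ term alone would give $-4.7\%$ and $-1.3\%$.

Two further inputs are taken from the literature. In Eq.~(\ref{Fperp}) we use $b_\gamma=9.65$, which corresponds to the two-loop width $\Gamma(h\to Z\gamma)=6.29\pm0.05$~keV. This range spans the schemes of Ref.~\cite{SFJ} (see also Ref.~\cite{CCQZ}). For the direct terms we take $F_\perp^{\rm dir}=1.95$~MeV for $J/\Psi$ and $-10.47$~MeV for $\Upsilon(1S)$ from Ref.~\cite{AKN}, and scale them as $\hat f_V/m_V$ for the excited states. In the nonrelativistic limit the direct amplitude has the tensor structure of the $b_\gamma$ term, so $F_\parallel^{\rm dir}\simeq4r_Zr_VF_\perp^{\rm dir}/(1-r_Z-r_V)^2$. This approximate term is $0.03\%$ of $F_\parallel$ for $J/\Psi$ and $0.5\%$ for $\Upsilon(1S)$. The form factors are given in Table~1, and the branching ratios in Table~2.

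\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}\hline\hline
$V$ & $m_V$ (GeV) & $\Gamma_{ee}$ (keV) & $\hat f_V$ & $\Lambda_V$ & $F_\parallel$ & $F_\perp$\\\hline
$J/\Psi$ & 3.097 & 5.53(10) & 387.7 & 0.44 & $37.0$ & $-258.6$\\
$\Psi(2S)$ & 3.686 & 2.33(4) & 274.6 & 0.66 & $26.3$ & $-121.2$\\
$\Upsilon(1S)$ & 9.460 & 1.340(18) & 667.2 & 20.9 & $-117.8$ & $-102.9$\\
$\Upsilon(2S)$ & 10.023 & 0.612(11) & 464.1 & 20.5 & $-82.0$ & $-73.3$\\
$\Upsilon(3S)$ & 10.355 & 0.443(8) & 401.3 & 20.3 & $-71.0$ & $-64.2$\\\hline\hline
\end{tabular}
\caption{Meson inputs \cite{PDG} and form factors. The quantities $\hat f_V$, $F_\parallel$ and $F_\perp$ are in MeV.}
\end{center}
\end{table}

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}\hline\hline
$V$ & ${\cal B}_\parallel$ & ${\cal B}_\perp$ & ${\cal B}$ (this work) & Ref.~\cite{AKN} & Ref.~\cite{SW} & Ref.~\cite{Gao}\\\hline
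$J/\Psi$ & 1.46 & 0.84 & $2.30\pm0.04$ & 2.30 & 3.42 & 3.2\\
$\Psi(2S)$ & 0.73 & 0.26 & $0.99\pm0.02$ & -- & -- & 1.5\\
$\Upsilon(1S)$ & 13.92 & 1.19 & $15.11\pm0.20$ & 15.38 & 17.2 & 17\\
$\Upsilon(2S)$ & 6.70 & 0.68 & $7.37\pm0.13$ & 7.50 & -- & 8.9\\
$\Upsilon(3S)$ & 4.99 & 0.55 & $5.54\pm0.10$ & 5.63 & -- & 6.7\\\hline\hline
\end{tabular}
\caption{Longitudinal, transverse and total branching ratios of $h\to ZV$ in units of $10^{-6}$, for $\Gamma_h=4.12$~MeV \cite{YR4}. The errors are those of $\Gamma_{ee}$ only. Earlier results are shown as published.}
\end{center}
\end{table}

The closest earlier result is that of Ref.~\cite{AKN}, and we compare the combination $F_\parallel/v^2$ at equal leptonic widths. For the $J/\Psi$, the logarithms summed in $F_0$ change it by $-3.5\%$, and the new terms in $\delta_c$ by $+4.0\%$. Fixing $v$ from $G_F$, in place of the value $245.36$~GeV used there, gives a further $-0.7\%$. The agreement of the central values in Table~2 thus results from a cancellation. Inserting a running mixing angle alone would underestimate the longitudinal rate by about $7\%$.

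For the $\Upsilon(1S)$ there is no such cancellation. The electroweak corrections lower the amplitude by $1.5\%$, and $F_\parallel^{\rm dir}$ restores a third of this. The much larger differences from Ref.~\cite{Gao}, including that for the $\Psi(2S)$, are mainly due to the sign of the interference, as noted in Ref.~\cite{AKN}.

The terms beyond our accuracy can only be estimated. We allow $20\%$ of $\delta v_q$ for its QCD corrections, $3\%$ of $F_0$ for the one-loop non-pole terms in $F_\perp$, and $30\%$ for the direct amplitudes. Added in quadrature with the error of $\Gamma(h\to Z\gamma)$, these give about $0.6\%$ of the rate for the $J/\Psi$ and $1.1\%$ for the $\Upsilon(1S)$. Both are below the present errors of the leptonic widths.

On the experimental side, CMS has set the limits ${\cal B}(h\to ZJ/\Psi)<1.9\times10^{-3}$ and ${\cal B}(h\to Z\Psi(2S))<6.6\times10^{-3}$ at $95\%$ confidence level \cite{CMS}. Reaching the SM rates will need larger Higgs samples than those expected at the LHC \cite{survey}. In such a measurement, the transverse charmonium rate would determine the same coupling as $h\to Z\gamma$. The longitudinal rate would test the $hZZ$ coupling, with the SM correction given by Eq.~(\ref{deltaq}).

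In summary, we have completed the SM prediction for $h\to ZV$ at next-to-leading electroweak order. The new ingredients are the one-loop correction to $Z^*$ exchange, the second $hZ\gamma^*$ form factor, $\gamma Z$ mixing with its leading logarithms, and the vertex and box diagrams on the quark line. Several of them are comparable to the photon term kept so far in the longitudinal amplitude. With them included, the partial widths are limited mainly by the measured $\Gamma(V\to e^+e^-)$.

\end{document}
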